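# Surface shape and the tip percolation probability in two-dimensional directed percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed bond percolation is studied rigorously between two free surfaces at $y=\pm Cx^k$. For $k<1/z$, where $z$ is the dynamical exponent, the probability that the tip is connected to distance $L$ is determined up to a bounded factor, uniformly in $L\le\infty$ and $p\ge p_c$. It is the exponential of minus the sum of the decay rates of straight strips having the local widths, with no further prefactor. This gives a stretched exponential decay at the threshold and an essential singularity above it. If the lifetime of a critical strip is comparable to a power of its width, the stretching exponents are $1-zk$ and $(1-zk)/zk$, as predicted by Kaiser and Turban. For the marginal shape, the tip exponent is a convex function of $C$ which diverges as $C\to0$.

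## 1. Introduction

Near the tip of a parabolic system, critical power laws may give way to stretched exponentials. For isotropic systems this was found by Peschel, Turban and Iglói [1]. It also occurs for diffusion between moving absorbing walls [2–4]. There one can use an adiabatic approximation, in which each slice of the system is treated as a straight strip.

Kaiser and Turban [5] considered directed percolation inside $|y|\le Cx^k$. From scaling, mean-field theory and simulations they concluded that the surface is relevant for $k<1/z$, and that it produces a $C$-dependent exponent for $k=1/z$. In the relevant case their critical data supported

$$-\ln P\sim (L/l_C)^{1-zk},\qquad l_C=C^{z/(1-zk)},$$

but did not decide whether a power of $L$ multiplies the exponential. Above the threshold they conjectured $-\ln P\sim(\xi_\parallel/l_C)^{(1-zk)/zk}$. They could not test this, since the joint dependence on $L$ and $\xi_\parallel$ was unknown.

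Later reviews [6,7] describe the problem at the same level, and we know of no proof of these predictions. Survival in linear wedges has been proved at fixed supercritical parameters [8]. The box-crossing theorem of Duminil-Copin, Tassion and Teixeira [9] gives access to the critical point. Used block by block, however, it loses a constant factor in each block, so it can only give the order of magnitude of $\ln P$.

Here we determine $\ln P$ up to an additive constant, through the whole critical region. The results and the crossing estimates are given in section 2. Concavity and decoupling properties are derived in section 3. The adiabatic formula is proved in section 4 and applied in section 5. Section 6 contains some final remarks.

## 2. Scaling considerations

### 2.1. Definitions and results

Bonds join $(x,y)\in\mathbb Z^2$ to $(x+1,y\pm1)$ and are open independently with probability $p\in[p_c,1)$. We use bonds, whereas [5] used sites, because the estimates of [9] are published for bonds. The coordinate $x$ is the time, and "left" means smaller $y$. The parity of $x+y$ splits the lattice into two independent sublattices.

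Consider a box of width $m$ and duration $n$ on one sublattice. Let $V_p(m,n)$ be the probability that an open path crosses it from the first time to the last. Let $H_p(m,n)$ be the probability of a crossing from left to right. The decay rate of a strip is

$$\gamma_p(W)=-\lim_{n\to\infty}n^{-1}\ln V_p(W,n).\tag{2.1}$$

We write $\lesssim$, $\asymp$ and $O(\cdot)$ for bounds up to constants, and $c$ for a positive constant. Constants never depend on $p$, $L$ or the scale.

In section 2.2 we construct a nondecreasing function $h(m)\asymp1/\gamma_{p_c}(m)$, the lifetime of a critical strip. We define

$$z=\limsup_{m\to\infty}\frac{\ln h(m)}{\ln m},\qquad \frac1{\xi_\perp(p)}=\liminf_{W\to\infty}\frac{-\ln\gamma_p(W)}{W},\qquad \xi_\parallel=h(\xi_\perp).\tag{2.2}$$

One has $1<z\le5/2$; numerically $z\simeq1.58$ [5]. The length $\xi_\perp$ is finite for $p>p_c$ [10,11].

The system is $|y|\le W(x)/2$, where $W$ is nondecreasing with even values and $W(1)\ge2$. Let $P_p(L)$ be the probability of an open path inside it from the origin to time $L$. The parabola is $W(x)=2\lceil Cx^k\rceil$.

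**Theorem 1.** *Suppose that, for some $\kappa\in(0,1)$ and all large $x$,*

$$W(x)\ge x^\kappa,\qquad W\big(x+h(W(x))\big)\le W(x)+W(x)^{1-\kappa}.\tag{2.3}$$

*Then, for all $p\in[p_c,1)$ and $L\le\infty$,*

$$P_p(L)\asymp\exp\Big[-\sum_{x=1}^{L}\gamma_p(W(x))\Big],\tag{2.4}$$

*with constants depending only on the function $W$.*

Every parabola with $0<k<1/z$ satisfies (2.3). Indeed $h(W(x))\le x^{1-c}$, so the increment in (2.3) is at most $2+O(W(x)x^{-c})$.

**Theorem 2.** *For the parabola with $0<k<1/z$, put $L_p=(\xi_\perp/C)^{1/k}$ and $L_{p_c}=\infty$. For $p$ close to $p_c$ and $L$ large,*

$$-\ln P_p(L)\asymp\sum_{1\le x\le\min(L,L_p)}\frac1{h(Cx^k)},\tag{2.5}$$

*with constants depending only on $k$. As $p\downarrow p_c$,*

$$0<P_p(\infty)\le\exp\Big[-(p-p_c)^{-\frac{2(1-zk)}{k(1+z)}+o(1)}\Big].\tag{2.6}$$

*If moreover $h(m)\asymp m^z$, then*

$$-\ln P_p(L)\asymp\min\Big\{(L/l_C)^{1-zk},\ (\xi_\parallel/l_C)^{(1-zk)/zk}\Big\}.\tag{2.7}$$

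For the marginal shape, take $u$ nondecreasing with $h(u(x))\asymp x$, and $W(x)=2\lceil Cu(x)\rceil$. If $h(m)\asymp m^z$, one may take $u(x)=x^{1/z}$.

**Theorem 3.** *For the marginal shape, the exponent*

$$\theta(C)=\limsup_{L\to\infty}\frac{-\ln P_{p_c}(L)}{\ln L}$$

*is finite, nonincreasing and convex on $(0,\infty)$, and diverges as $C\to0$. It is therefore continuous, and strictly decreasing wherever it exceeds its infimum. If $h(m)\asymp m^z$, then $\theta(C)\asymp C^{-z}$ for small $C$.*

### 2.2. Critical crossing estimates

We use the Harris and BK inequalities [12] and two results of [9]. In these results a corner of the box is at the origin, and non-integer dimensions are rounded up.

(i) (Theorems 1.2 and 1.3, Proposition 4.1.) There are $c_0,\varepsilon_0>0$ and integers $w_n$, with $n^{2/5}\lesssim w_n\lesssim n^{1-\varepsilon_0}$, such that at $p_c$, for large $n$,

$$V(w_n,3n),\ H(3w_n,n)\ge c_0,\qquad V(3w_n,n),\ H(w_n,3n)\le1-c_0 .$$

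(ii) (Theorem 2.1.) There are $\varepsilon\in(0,1)$ and an increasing homeomorphism $f$ of $[0,1]$ such that, for all $p,m,n$,

$$\min\{V_p(m,3n),H_p(3m,n)\}\ge f\big(\min\{V_p(m,\tfrac45\varepsilon n),H_p(\tfrac45m,\varepsilon n)\}\big).$$

Put $h(m)=2+\max\{n:w_n\le m\}$ for large $m$, and extend it by a constant to small $m$. Then (i) gives $1<z\le5/2$. It also gives, on either sublattice at $p_c$, with $h=h(m)$ and $m$ large,

$$V(m,2h),\ H(3m,h)\ge c_0,\qquad V(3m,h),\ H(m,2h)\le1-c_0 .\tag{2.8}$$

The lower bounds persist for $p\ge p_c$.

Fix a large integer $j$. Independent trials in disjoint boxes show that $H(2m,jh(m))$ and $V(3jm,2h(m))$ exceed $1-c_0$. Comparison with (2.8) gives $2h(2m)<jh(m)$ and $h(jm)>2h(m)$. Hence there are $0<\chi\le\chi'$ with

$$\lambda^{\chi}\lesssim h(\lambda m)/h(m)\lesssim\lambda^{\chi'}\qquad(\lambda,m\ge1).\tag{2.9}$$

We call *junction* the event that a box is crossed both from left to right and from right to left. For width $m$ and duration $h(m)$ it has probability at least $c_0^2$. Suppose that two open paths traverse the box in time and that a junction occurs. By planarity, one can pass from either path to the other along an open path lying between them. Joining overlapping boxes in this way gives $V_p(m,jh(m))\ge c^j$ for all $j\ge1$, so

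$$\gamma_p(m)\lesssim1/h(m).\tag{2.10}$$

At $p_c$ the reverse bound follows from (2.8) and (2.9).

A *domain* $D=(l,r)$ is a pair of integer functions on a time interval $[s,t]$. A crossing is an open path $\pi$ on $[s,t]$ with $l\le\pi\le r$. Its probability on a given sublattice is written $Z(D)$ or $Z(s,t)$.

The domain is *regular at scale $m$* on an interval if it there contains a straight strip of width $m$ and lies in one of width $O(m)$. Let $\ell\asymp h(m)$ be the value of $h$ at the larger width. If $D$ is regular on $[x-\ell,x+\ell]\cap[s,t]$, then

$$Z(s,t)\asymp Z(s,x)\,Z(x,t).\tag{2.11}$$

The upper bound follows from independence. For the lower bound, add a crossing of the inner strip over this interval, together with junctions in $[x-\ell,x]$ and $[x,x+\ell]$, and apply the Harris inequality. A junction is not needed if its slab does not fit in $[s,t]$.

Finally, writing $Z^0$ and $Z^1$ for the two sublattices, we set

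$$F(D)=\tfrac12\ln\big[Z^0(D)Z^1(D)\big].$$

This function is invariant under all integer translations and under the reflections of $x$ and of $y$. For a strip of width $W$ and duration $n$, subadditivity and (2.11) give

$$-n\gamma_p(W)\le F\le-n\gamma_p(W)+O(1).\tag{2.12}$$

### 2.3. Correlation length

**Lemma 1.** *There are a constant $m_0$ and a length $\xi=\xi(p)\in[m_0,\infty]$ with the following properties.*

*(a) For even $m\in[m_0,\xi)$ there is $\tau\asymp h(m)$ such that, for all $M\ge m$, $V_p(M,\tau)\le1-e^{-O(M/m)}$. The maximal number of vertex-disjoint crossings of this box has mean $O(M/m)$.*

*(b) For $M\ge\xi$, $\gamma_p(M)\lesssim e^{-cM/\xi}/h(\xi)$.*

*Proof.* Fix a small $\zeta>0$ and then a large even $m_0$. Let $n(m)$ be the least $n$ with $H_p(\frac45m,\varepsilon n)>1-\zeta$. Independent trials give $n(m)\lesssim h(m)$. Let $\xi$ be the least even $m\ge m_0$ for which $V_p(m,\frac45\varepsilon n(m))>1-\zeta$, and $\xi=\infty$ if there is none.

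For $m<\xi$ take $\tau=\lceil\frac45\varepsilon n(m)\rceil\le\varepsilon(n(m)-1)$. Then $V_p(m,\tau)$ and $H_p(\frac45m,\tau)$ are at most $1-\zeta$. The first bound also holds at $p_c$. Placing narrower boxes side by side and using (2.8) and (2.9), we get $\tau\gtrsim h(m)$.

Now place windows of widths $m$ and $\lceil\frac45m\rceil$ at spacings of about $m/20$, with the appropriate parities. A path of duration $\tau$ either stays in a window of the first kind or crosses one of the second kind sideways. Any crossing of the box of width $M$ thus realizes one of $O(M/m)$ increasing events, each of probability at most $1-\zeta$. The Harris inequality gives the first assertion of (a), and the BK inequality gives the second.

For (b), take $m=\xi$ and $n=n(\xi)$. Since $n(\cdot)$ is nondecreasing, $n\asymp h(\xi)$. By (ii), $V_p(m,3n)$ and $H_p(3m,n)$ are at least $f(1-\zeta)$. Call a site $(i,j)$ good if:

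- the column $2jm\le y\le2jm+m$ is crossed during $[2in,2in+3n]$;
- during the last $n$ of these times, $[2jm,2jm+3m]$ is crossed rightwards and $[2jm-2m,2jm+m]$ leftwards.

A directed path of good sites yields an open path. The good sites have finite-range dependence. For small $\zeta$ they therefore dominate independent site percolation of density close to one [13]. For that model, the contour estimate [10] gives a decay rate $O(e^{-cJ})$ in a strip of $J$ columns. Taking $J\asymp M/\xi$ proves (b) for large $M/\xi$, and (2.10) covers the remaining values. ∎

By (b), $\xi(p_c)=\infty$. By (a), $\xi(p)<\infty$ for $p>p_c$, since $\gamma_p$ then decays exponentially in the width.

Next take $M=\lambda\xi$ with $\lambda$ a large constant. By (b), (2.9) and (2.12), $V_p(3M,h(M))\ge1-c_0/2$. At $p_c$ the same probability is at most $1-c_0$. The probability of an event depending on $N$ bonds has derivative at most $\sqrt{N/[p(1-p)]}$. As in [14], it follows that near $p_c$

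$$\xi\,h(\xi)\gtrsim(p-p_c)^{-2}.\tag{2.13}$$

In particular $\xi>m_0$ near $p_c$. Lemma 1 and (2.10) then give

$$\gamma_p(W)\asymp\frac1{h(W)}\quad(W\le\xi),\qquad \frac{e^{-O(W/\xi)}}{h(\xi)}\lesssim\gamma_p(W)\lesssim\frac{e^{-cW/\xi}}{h(\xi)}\quad(W\ge\xi).\tag{2.14}$$

Thus $\xi\asymp\xi_\perp$. From now on we drop the index $p$ from $\gamma_p$.

## 3. Dependence on the shape

### 3.1. Concavity

Order domains on a common time interval by $(l,r)\le(l',r')$ if $l\le l'$ and $r\le r'$. The operations $\wedge$ and $\vee$ act pointwise on both walls. On one sublattice, the minimum and the maximum of two open paths are open paths. A crossed domain therefore has a leftmost crossing $\Gamma^-$ and a rightmost crossing $\Gamma^+$. Write $Q_D$ for the law conditioned on $D$ being crossed.

**Lemma 2.** $F(D\wedge D')+F(D\vee D')\ge F(D)+F(D')$.

*Proof.* We first show that the laws of $\Gamma^\pm$ under $Q_D$ increase stochastically with $D$. This is the theorem of Andjel and Gray [15]. We recall their short proof, which uses a Markov chain from [16].

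Given $\Gamma^-=\pi$, the bonds with an endpoint strictly to the right of $\pi$ are unbiased. So $\Gamma^+$ is distributed as $\Phi_r(\pi)$, the rightmost path between $\pi$ and $r$ in a fresh configuration with $\pi$ declared open.

If $\pi\le\pi'$ and $r\le r'$, then $\Phi_r(\pi)\vee\pi'$ competes in the definition of $\Phi_{r'}(\pi')$. Hence $\Phi_r(\pi)\le\Phi_{r'}(\pi')$.

Alternating this update with its mirror image gives a Markov chain for which the law of $\Gamma^-$ is stationary. The chain converges, because the leftmost admissible path can be reached in one step from every state. Running the chains of two ordered domains from ordered initial paths proves the monotonicity.

Now assume $Z(D),Z(D')>0$, and put $E=(l\wedge l',r)$ and $E'=(l',r\vee r')$. Since $E\le E'$,

$$\frac{Z(D\wedge D')}{Z(E)}=Q_E(\Gamma^-\le r')\ge Q_{E'}(\Gamma^-\le r')=\frac{Z(D')}{Z(E')},$$

$$\frac{Z(D)}{Z(E)}=Q_E(\Gamma^+\ge l)\le Q_{E'}(\Gamma^+\ge l)=\frac{Z(D\vee D')}{Z(E')}.$$

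Divide the first inequality by the second, take logarithms and average over the sublattices. ∎

The passage from Lemma 2 and translation invariance to concavity is a standard idea of discrete convex analysis [17]. We need it in the following form.

**Lemma 3.** *Given domains $D_1,\dots,D_n$, there are domains $D'_1\le\dots\le D'_n\le D'_1+1$ with the same pointwise sum and with $\sum F(D'_i)\ge\sum F(D_i)$. In particular:*

*(a) if the mean $\bar D$ of the $D_i$ has integer walls, then $F(\bar D)\ge n^{-1}\sum F(D_i)$;*

*(b) if $\bar D$ has constant walls, then all the $D'_i$ are straight strips.*

*Proof.* Regard domains as integer vectors. Among tuples with the given sum and no smaller value of $\sum F$, choose one that minimizes the sum of the squares of all coordinates.

Suppose that two members $D,D'$ satisfy $\max(D-D')=d+1\ge2$. Replace them by $D\wedge(D'+d)$ and $(D-d)\vee D'$. By Lemma 2 applied to $D-d$ and $D'$, and by translation invariance, $\sum F$ does not decrease. The sum is preserved and the sum of squares decreases, which is a contradiction.

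So the members differ by at most one in each coordinate. They can then be sorted by repeated use of Lemma 2. ∎

In particular, for a strip of fixed duration, $F$ is concave in the width. Hence $\gamma$, interpolated linearly, is convex.

### 3.2. Decoupling

**Lemma 4.** *Let a middle piece on $[s,t]$ be regular at scale $m$, with $t-s\ge Kh(m)$ and $K$ large. Attach to it one of two pasts $i$ and one of two futures $j$. If the four resulting domains can be crossed, then*

$$|F_{11}+F_{22}-F_{12}-F_{21}|\lesssim e^{-cK}.$$

*Proof.* Work on one sublattice. For a set $A$ of sites at time $x$, let $\varphi_x(A)$ and $\varphi'_x(A)$ be the probabilities that $A$ is connected to the ends of the two futures. Let $\sigma_x(A)$ be the probability that it is connected to time $x+\ell$. Write $*$ for the full set of sites.

For $s\le x\le t-2\ell$, the construction used for (2.11) gives $\varphi_x(A)\asymp\sigma_x(A)\varphi_{x+\ell}(*)$, and likewise for $\varphi'$. The two functions thus vanish on the same sets. On the other sets, the ratio $R_x=\varphi'_x/\varphi_x$ satisfies $\max R_x\lesssim\min R_x$.

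Let $A^+$ be the set reached from $A$ at time $x+\ell$. For $x\le t-3\ell$, $R_x(A)$ is the average of $R_{x+\ell}$ under the Markov kernel

$$\mathcal K(A,B)=\Pr(A^+=B)\,\varphi_{x+\ell}(B)/\varphi_x(A).$$

Let $S$ be the set reached from $*$, and let $X$ be the junction in this slab. On $X$, the set $A^+$ is either empty or equal to $S$. The Harris inequality therefore gives

$$\sum_B\min\{\mathcal K(A,B),\mathcal K(A',B)\}\ge\frac{\mathbb E[\varphi_{x+\ell}(S);\,X,\ A^+\ne\emptyset,\ A'^+\neq\emptyset]}{\varphi_x(*)}\ge c\,\sigma_x(A)\sigma_x(A'),$$

$$\sum_B\mathcal K(A,B)\sigma_{x+\ell}(B)\ge\frac{\mathbb E[\sigma_{x+\ell}(S)\varphi_{x+\ell}(A^+);\,X]}{\varphi_x(A)}\ge\Pr(X)\,\mathbb E\,\sigma_{x+\ell}(S)\ge c.$$

Run two copies of the chain independently through one slab, and couple them optimally in the next. By these two bounds they agree with probability at least $c$, whatever their initial states.

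The oscillation of $R$ is thus multiplied by at most $1-c$ every two slabs. So $\max R_s/\min R_s=1+O(e^{-cK})$. For each past $i$, the ratio $Z_{i2}/Z_{i1}$ is a weighted average of $R_s$, and the lemma follows. ∎

## 4. Adiabatic formula

### 4.1. Excess of a ramp

The quantity to be bounded is

$$G(D)=F(D)+\sum_x\gamma\big(r(x)-l(x)\big).$$

Lemma 4 also holds for $G$, since the added sums cancel.

Suppose that $D$ ends with a straight piece of width $W$ and duration at least $Kh(W)$, and lengthen this piece by $n$ steps. By Lemma 4, the change in $F$ equals the change for any longer straight strip, up to $O(e^{-cK})$. Averaging over successive lengthenings of such a strip identifies this change as $-n\gamma(W)$. So $G$ changes by $O(e^{-cK})$, uniformly in $n$.

In particular, $G$ converges for a straight strip as its duration grows. The limit $g(W)$ is uniformly bounded by (2.12).

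A *ramp* is a domain on $\mathbb Z$ which is straight of width $a$ in the far past and straight of width $b$ in the far future. Its *excess* is

$$e=\lim_{n\to\infty}G(\text{ramp restricted to }[-n,n])-\tfrac12[g(a)+g(b)].\tag{4.1}$$

The excess is invariant under translations and under time reversal, and it vanishes for a straight strip. If $a,b\asymp m$, keeping straight ends of duration only $Kh(m)$ causes an error $O(e^{-cK})$.

Fix $\eta=\kappa/(8\chi'+32)$. For large $m$ put

$$K=\lceil m^\eta\rceil,\qquad T=Kh(m),\qquad\delta=m^{-\kappa/2}.$$

**Lemma 5.** *Consider symmetric ramps $|y|\le v_j(x)/2$. Suppose that $v_j$ is even-valued and nondecreasing, and goes from $a_j$ to $b_j$ in a time $O(T)$. Suppose also that the intervals $(a_j,b_j]$ are disjoint subsets of $(m,3m]$, of length at most $\delta m$. Then*

$$\sum_j|e(v_j)|\lesssim m^{-c}.$$

We prove this in the next two subsections. There are at most $2m$ nontrivial ramps, so errors $O(e^{-cK})$ per ramp are negligible.

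### 4.2. Reduction to a single step

Let $\Delta_j$ be the maximal distance between $\gamma$ and its chord over $[a_j,b_j]$. By convexity, $\Delta_j$ is at most $\delta m$ times the increase of the slope of $\gamma$ over this interval. These increases add up to at most $2\gamma(\lfloor m/2\rfloor)/m$. By (2.10),

$$T\sum_j\Delta_j\lesssim K\delta.\tag{4.2}$$

*Upper bound.* Form a periodic domain from the ramp $v_j$, a straight piece of duration $T$, the reversed ramp and another straight piece of duration $T$. Its period is $\Pi\lesssim T$. Adding the ramps one at a time and using Lemma 4, we find that the limiting value of $G$ per period is $2e(v_j)+O(e^{-cK})$.

Apply Lemma 3(b) to the $\Pi$ time translates of this domain, on an interval whose length tends to infinity. With the convexity of $\gamma$, this shows that $F$ per period is at most $-\Pi\gamma(\bar v)$, where $\bar v$ is the mean width. The sum of $\gamma$ over one period is at most $\Pi[\gamma(\bar v)+\Delta_j]$. Therefore

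$$e(v_j)\le O(T\Delta_j+e^{-cK}).\tag{4.3}$$

*Lower bound.* Let $e_j^*$ be the excess of a *step*, in which one wall stays straight while the width jumps from $a_j$ to $b_j$. It does not depend on the time of the jump or on which wall moves.

For $i=1,\dots,(b_j-a_j)/2$, let $t_i$ be the first time at which $v_j\ge a_j+2i$. Start from the strip $|y|\le a_j/2$ and take the two steps at time $t_i$, one for each wall. The mean of all these steps is exactly the ramp $v_j$, so Lemma 3(a) applies.

At each time, the mean of $\gamma$ over the steps is the value of the chord at $v_j(x)$. This exceeds $\gamma(v_j(x))$ by at most $\Delta_j$, and does so during a time $O(T)$ only. Hence

$$e(v_j)\ge e^*_j-O(T\Delta_j).\tag{4.4}$$

By (4.2)–(4.4), it remains to prove

$$\sum_j\max(0,-e_j^*)\lesssim m^{-c}.\tag{4.5}$$

### 4.3. Cost of a step

Work on the times $[0,3T]$, with the left wall at $y=0$. Let $Z_b(s,t)$ be the crossing probability of the strip $0\le y\le b$.

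On any subinterval, $F$ is nonpositive and concave in the width, and it is at least $-O(K)$ at width $\lfloor m/2\rfloor$. On each sublattice this gives

$$0\le\ln Z_b(s,t)-\ln Z_a(s,t)\lesssim K(b-a)/m\qquad(m\le a\le b\le3m).\tag{4.6}$$

Let $Q_j$ be the law conditioned on crossing the strip of width $b_j$. Let $q_j$ be the $Q_j$-probability that $\Gamma^-$ exceeds $a_j$ at some time, and let $t_-$ and $t_+$ be the first and last such times. Since $1-q_j=Z_{a_j}/Z_{b_j}$, (4.6) and telescoping give

$$q_j\lesssim K\delta,\qquad\sum_jq_j\lesssim T\gamma(m)\lesssim K.\tag{4.7}$$

Fix $t\in(T,2T]$, and choose the width to be $a=a_j$ or $b=b_j$ separately before $t$ and from $t$ on. Time reversal and (4.1) give

$$2e_j^*=F_{ab}+F_{ba}-F_{aa}-F_{bb}+O(e^{-cK}).$$

A narrowed strip is crossed exactly when $\Gamma^-$ stays in it. Put

$$\alpha=Q_j(t_-<t),\qquad\beta=Q_j(t_+\ge t),\qquad\rho_j(t)=Q_j(t_-<t\le t_+),$$

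so that $\alpha+\beta=q_j+\rho_j(t)$. For large $m$ we have $q_j\le1/3$. The combination of the four $F$'s is then the average over the sublattices of

$$\ln\frac{(1-\alpha)(1-\beta)}{1-q_j}\ge\ln\Big(1-\frac{\rho_j(t)}{1-q_j}\Big)\ge-3\rho_j(t).$$

It therefore suffices to bound $\sum_j\bar\rho_j$ on each sublattice, where $\bar\rho_j$ is the average of $\rho_j(t)$ over $t\in(T,2T]$.

Let $m'$ be an even integer nearest to $m/K$. If $m'\ge\xi$, then (4.7) and Lemma 1(b) give

$$\sum_j\bar\rho_j\le\sum_jq_j\lesssim Te^{-cK},$$

which is enough. Otherwise, take the time $\tau\asymp h(m')$ given by Lemma 1(a). By (2.9),

$$K^{-\chi'}\lesssim\tau/h(m)\lesssim K^{-\chi}.$$

If $t_+-t_->3\tau$, some multiple $s$ of $\tau$ satisfies $t_-\le s-\tau$ and $t_+\ge s+\tau$. Call this event $Y_j(s)$. Then

$$\bar\rho_j\le\frac{3\tau}{T}\,q_j+\sum_sQ_j(Y_j(s)),\tag{4.8}$$

where $s$ takes $O(K^{1+\chi'})$ values.

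Fix $s$. For each site at time $s$ that is reached from time $0$ within $y\ge0$, consider the leftmost open path reaching it. Let $Y_j^-$ be the event that one of these paths stays in $y\le b_j$ and exceeds $a_j$ during $[0,s-\tau]$. Define $Y_j^+$ on $[s,3T]$ by time reversal.

The two halves of $\Gamma^-$ are paths of this kind, so $Y_j(s)$ implies both events. They are independent. By (2.11),

$$Q_j(Y_j(s))\lesssim q_j^-q_j^+,\qquad q_j^-=\frac{\Pr(Y_j^-)}{Z_{b_j}(0,s)},\quad q_j^+=\frac{\Pr(Y_j^+)}{Z_{b_j}(s,3T)}.\tag{4.9}$$

The main point is that few of the events $Y_j^-$ can occur together. Two of these leftmost paths which meet at a vertex coincide at all earlier times. Paths realizing $Y_j^-$ for different $j$ have different maxima on $[0,s-\tau]$, because the intervals $(a_j,b_j]$ are disjoint. They are therefore vertex-disjoint during $[s-\tau,s]$.

So the number of events $Y_j^-$ that occur is at most $N$, the maximal number of disjoint crossings of the strip of width $3m$ during $[s-\tau,s]$. Lemma 1(a) gives $\mathbb EN\lesssim K$.

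Divide the indices into $O(K)$ groups, in each of which the $b_j$ differ by at most $m/K$. Let $b$ be the largest width in a group. Each $Y_j^-$ in the group requires a crossing of the strip of width $b$ during $[0,s-\tau]$, and this crossing is independent of $N$. Using (4.6), (2.11) and $\tau\lesssim h(m)$,

$$\sum_{j\in\text{group}}q_j^-\lesssim\mathbb EN\,\frac{Z_b(0,s-\tau)}{Z_b(0,s)}\lesssim K.$$

Thus $\sum_jq_j^-\lesssim K^2$, and the same holds for $q_j^+$.

We also have $Q_j(Y_j(s))\le q_j\lesssim K\delta$. Taking the geometric mean of this bound and (4.9),

$$\sum_jQ_j(Y_j(s))\lesssim(K\delta)^{1/2}\sum_j(q_j^-+q_j^+)\lesssim\delta^{1/2}K^{5/2}.$$

Inserting this and (4.7) in (4.8) gives

$$\sum_j\bar\rho_j\lesssim K^{-\chi}+\delta^{1/2}K^{\chi'+7/2}.$$

By the choice of $\eta$, the right side is $O(m^{-c})$. This proves (4.5), and hence Lemma 5. ∎

### 4.4. Proof of Theorem 1

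Fix a large $x_0$. Define $x_{j+1}=x_j+T(m_j)$, where $m_j$ is the largest power of two not exceeding $W(x_j)$. By (2.3) and (2.9), $W$ increases on $[x_j,x_{j+2}]$ by $O(K(m_j)\,m_j^{1-\kappa})$. This is at most $\delta(m_j)\,m_j$.

Let $e(s,t)$ be the excess of the ramp which agrees with the system on $[s,t]$ and is continued by straight strips on both sides. For $x_j\le t\le x_{j+1}$, Lemma 4 with the middle piece $[x_{j-1},x_j]$ gives

$$e(x_0,t)=e(x_0,x_j)+e(x_{j-1},t)-e(x_{j-1},x_j)+O\big(e^{-cK(m_{j-1})}\big).$$

Iterating, we express $e(x_0,L)$ through the excesses of single and double blocks, the last of which may be shortened.

For each power of two $m$, the blocks starting at that scale form three families to which Lemma 5 applies. These are the single blocks, the double blocks of even index and the double blocks of odd index. There are $O(m^{1/\kappa})$ such blocks, since $W(x)\ge x^\kappa$. Consequently

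$$|e(x_0,L)|\lesssim\sum_{m=2^i}\big(m^{-c}+m^{1/\kappa}e^{-cK(m)}\big)\lesssim1.$$

Now let $L\ge x_1$. Remove the two straight ends using (2.11) and (2.12), and recall that $g$ is bounded. This gives

$$F(x_0,L)=-\sum_{x=x_0}^L\gamma(W(x))+O(1).\tag{4.10}$$

Delaying a path by one time unit keeps it inside the system and changes its sublattice. Hence

$$Z^0(x_0,L)\le Z^1(x_0+1,L)\lesssim Z^1(x_0,L),$$

and the same holds with the sublattices exchanged. Also $P_p(L)\asymp Z^0(x_0,L)$. For the lower bound here, open a fixed path from the origin to time $x_0+\ell$ and add a junction. Thus

$$\ln P_p(L)=F(x_0,L)+O(1).\tag{4.11}$$

A strip always contains a zigzag path, so $\gamma\le-\ln p_c$. The terms with $x<x_0$ therefore contribute $O(1)$, and the case $L<x_1$ is trivial. This proves (2.4) for finite $L$, and $L=\infty$ follows by taking the limit. ∎

## 5. Local critical behaviour

### 5.1. Relevant shapes: proof of Theorem 2

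By (2.14), the terms of (2.4) with $x\le L_p$ are comparable to $1/h(Cx^k)$. The remaining terms add up to at most a constant times

$$\frac1{h(\xi)}\sum_{x>L_p}e^{-c(x/L_p)^k}\lesssim\frac{L_p}{h(\xi)}\lesssim\sum_{x\le L_p}\frac1{h(Cx^k)}.$$

The sum in (2.5) diverges with $\min(L,L_p)$, because $zk<1$. It therefore absorbs the additive constant from Theorem 1, which proves (2.5).

It follows that $P_p(\infty)>0$ for $p>p_c$, and that

$$-\ln P_p(\infty)\gtrsim L_p/h(\xi)\ge\xi^{1/k-z-o(1)}.$$

Equation (2.13) gives $\xi\ge(p-p_c)^{-2/(1+z)+o(1)}$, and (2.6) follows.

If $h(m)\asymp m^z$, the sum in (2.5) up to $n$ is comparable to $C^{-z}n^{1-zk}=(n/l_C)^{1-zk}$. At $n=L_p$ this is comparable to $(\xi_\parallel/l_C)^{(1-zk)/zk}$, which proves (2.7). ∎

Theorem 1 also fixes the amplitude in terms of strip data. If $\gamma_{p_c}(2m)\sim\Lambda m^{-z}$, then

$$-\ln P_{p_c}(L)\sim\frac{\Lambda}{1-zk}\,(L/l_C)^{1-zk}.$$

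Any unbounded correction to this expression must come from corrections to scaling in the straight strips.

### 5.2. Marginal shapes: proof of Theorem 3

Monotonicity in $C$ is clear. By (2.9), $u(2x)\lesssim u(x)$, so the system is regular on each dyadic time interval.

For small $C$, we have $h(W(x))\ll x$. Then (2.11) applies at the dyadic times, and comparison with the inner and outer strips gives

$$-\ln Z(x,2x)\asymp x/h(Cu(x)).$$

For large $x$ the right side lies between constant multiples of $C^{-\chi}$ and $C^{-\chi'}$. It is comparable to $C^{-z}$ if $h(m)\asymp m^z$. Summing over the dyadic intervals proves the divergence and the stated behaviour for small $C$. Finiteness for all $C$ follows by monotonicity.

The argument for (4.11) applies to these shapes for any fixed large $x_0$. Take $C_1<C<C_2$ and a rational $\lambda\in(0,1)$ with $\lambda C_1+(1-\lambda)C_2<C$. Apply Lemma 3 to copies of the two systems on $[x_0,L]$, in the proportions $\lambda$ and $1-\lambda$. For large $x_0$, all the resulting domains lie inside the system with parameter $C$. Therefore

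$$\theta(C)\le\lambda\theta(C_1)+(1-\lambda)\theta(C_2).$$

Letting $\lambda C_1+(1-\lambda)C_2$ increase to $C$ proves convexity. ∎

Theorem 1 cannot be extended to all marginal shapes. For large $C$, the sum in (2.4) is $O(C^{-\chi}\ln L)$. On the other hand $P_{p_c}(L)\le L^{-c}$ with $c$ independent of $C$, by Theorem 1.1 of [9].

## 6. Conclusion

For every relevant parabola, the tip percolation probability is given by the strip decay rates up to a bounded factor. The same formula holds at the threshold, above it and in the crossover, which takes place at $L_p=(\xi_\perp/C)^{1/k}$. No prefactor appears, for two reasons. Time reversal cancels the first-order effect of a slow change of width, and planar junctions keep the end contribution $g(W)$ bounded.

Theorem 1, equations (2.5) and (2.6), and the convexity and divergence of the marginal exponent require no scaling hypothesis. The pure power laws assume $h(m)\asymp m^z$, a property of straight critical strips which is not proved here. We have also not shown that the upper limit defining $\theta(C)$ is a limit, and the irrelevant shapes have not been treated.
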